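\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Zo}{\mathcal Z^{(0)}}
\newcommand{\Zt}{\mathcal Z^{(\theta)}}

\begin{document}
\title{A short proof, with a correction, of the exact formula\\
for two interacting particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carinci, Giardin\`a and Redig computed the Fourier-Laplace transform of the
transition probabilities of two walkers on $\Z$ with a nearest neighbor
interaction of exclusion or inclusion type. We give a short, self-contained
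proof of their formula. One substitution turns the backward equation into a
{\em first order recursion}, and what remains is to invert a $2\times2$ matrix.
One coefficient in the formula as originally stated is wrong, and we correct it.
The same argument solves the two-particle problem for arbitrary translation
invariant nearest neighbor rates.
\end{abstract}

\section{Introduction}

Self-duality reduces the second moments of the symmetric exclusion process
\cite{ligg} and of the symmetric inclusion process \cite{gkr} to the motion of
{\em two particles}. For nearest neighbor jumps on $\Z$, this two-body problem
has a closed-form solution. The main theorem of Carinci, Giardin\`a and Redig
\cite[Theorem 2.8]{cgr} gives the transition probabilities after a Laplace
transform in time and a Fourier transform in the sum of the positions. Those
authors use it to obtain sticky Brownian motion as a scaling limit, and to study
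coarsening in the inclusion process. Ayala, Carinci and Redig \cite{acr} later
treated the scaling limit for jumps of finite range by means of Dirichlet forms,
a method that does not produce an exact formula.

The proof in \cite{cgr}, the only one we know of, decomposes the trajectory of
the distance between the particles. It distinguishes nine cases, according to
whether the initial and final distances are $0$, $1$ or larger, and derives a
convolution equation in each. This leads to three linear systems. Their
coefficients are computed in two further lemmas, using the generating function
of a hitting time and the reflection principle.

In this paper we derive the formula (Theorem \ref{main}) in about a page,
treating all final distances at once. The only probabilistic step is to
condition on the first jump. We need no hitting times, no reflection principle,
no known Green's function and no guess of the form of the answer.

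The formula needs a correction. {\em As stated in \cite{cgr}, it is false when the
particles interact and both distances are positive}; for instance, it violates
conservation of probability. The slip occurs in the last rewriting of the proof
in \cite[Section 3.6]{cgr}, and the expression displayed at the start of that
section is correct and equivalent to ours. We prove the corrected statement, for
the whole range of parameters, and Proposition \ref{compare} gives the exact
difference between the two statements. Throughout, references to \cite{cgr} are to the arXiv
text of November 2017; we have not compared it with the journal version.

\section{Model definitions and results}

\subsection{The setting}

Let $\eta_i$ be the number of particles at $i\in\Z$. A particle is transferred
from $i$ to $i\pm1$ at rate $c_\pm(\eta_i,\eta_{i\pm1})$. With two particles in
the system, only the six rates $c_\pm(1,0)$, $c_\pm(2,0)$ and $c_\pm(1,1)$ matter.
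The following is \cite[Condition 2.2]{cgr}, solved for these rates. As in
\cite{cgr}, time is normalized so that an isolated particle jumps at rate $1$.

\begin{condition}[Rates]\label{cond}
There are $0<p<1$, $q=1-p$ and $\theta\ge-1$ such that
\[
c_+(1,0)=p,\quad c_-(1,0)=q,\quad c_\pm(2,0)=2\,c_\pm(1,0),\quad
c_\pm(1,1)=(1+\theta)\,c_\pm(1,0).
\]
\end{condition}

Inclusion corresponds to $\theta>0$, independent walkers to $\theta=0$, and
partial exclusion with at most $j$ particles per site to $\theta=-1/j$.

\subsection{Distance and sum coordinates}

Write $w(t)\ge0$ for the distance between the particles and $u(t)$ for the sum of
their positions. Put
\begin{equation}\label{rates}
r(0,1)=2,\qquad r(1,0)=1+\theta,\qquad r(w,w+1)=r(w+1,w)=1\quad(w\ge1),
\end{equation}
and $r(w,\tilde w)=0$ otherwise. Each possible change of the distance can be
produced by a jump to the right or by a jump to the left. By Condition
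\ref{cond}, the pair $(u,w)$ therefore moves to $(u+1,\tilde w)$ at rate
$p\,r(w,\tilde w)$, and to $(u-1,\tilde w)$ at rate $q\,r(w,\tilde w)$. Let $P_t$
be the transition probability of this chain, and $\E_w$ the expectation when it
starts from $(0,w)$. The rates do not depend on $u$, so the initial value $u=0$
is no restriction.

\begin{definition}[Fourier-Laplace transform]
For $\lambda>0$, $\kappa\in\R$ and integers $w,w'\ge0$, let
\begin{align}
G(w,w')&:=\sum_{v\in\Z}e^{-i\kappa v}\int_0^\infty e^{-\lambda t}
P_t\big((0,w),(v,w')\big)\,dt\label{defG}\\
&\phantom{:}=\int_0^\infty e^{-\lambda t}\,
\E_w\big[e^{-i\kappa u(t)}\one_{w(t)=w'}\big]\,dt.\label{defG2}
\end{align}
\end{definition}

We use the notation of \cite{cgr}, without the subscripts $\lambda,\kappa$. Set
\[
\nu:=pe^{-i\kappa}+qe^{i\kappa}=\cos\kappa-i(p-q)\sin\kappa,
\qquad x:=\frac1\nu\Big(1+\frac\lambda2\Big)\quad(\nu\ne0).
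\]
The roots of $\zeta^2-2x\zeta+1=0$ have product $1$. They cannot lie on the unit
circle, because $|x|>1$. We let $\zeta=x-\sqrt{x^2-1}$ be the root with $|\zeta|<1$, which
fixes the branch of the square root. Thus
\begin{equation}\label{root}
\nu(\zeta+\zeta^{-1})=2\nu x=2+\lambda .
\end{equation}
Finally, set
\[
\Zo:=\nu(\zeta^{-2}-1)\neq0,\qquad \Zt:=\Zo+2\theta(x-\nu).
\]

\subsection{Main results}

\begin{theorem}[Exact formula for two particles]\label{main}
Assume Condition \ref{cond}, and let $\lambda>0$ and $\nu\ne0$. Then $\Zt\ne0$, and for all
$w,w'\ge1$,
\begin{gather}
G(0,0)=\frac{\theta\nu^{-1}+\zeta^{-1}}{\Zt},\qquad
G(w,0)=\frac{(1+\theta)\,\zeta^{w-1}}{\Zt},\qquad
G(0,w')=\frac{2\,\zeta^{w'-1}}{\Zt},\label{edge}\\[1ex]
G(w,w')=\frac{\zeta^{|w-w'|-1}+S\,\zeta^{w+w'-1}}{\Zo},\qquad
S:=(1+\zeta^{-2})\frac{\Zo}{\Zt}-\zeta^{-2}.\label{bulk}
\end{gather}
\end{theorem}

The boundary values $\nu=0$ and $\lambda=0$ are covered in Remark \ref{degenerate}.

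The expression stated in \cite[Theorem 2.8]{cgr} is
\begin{equation}\label{printed}
G^*(w,w'):=\frac{f(w,w')}{\Zo}\left\{\zeta^{|w-w'|-1}
+\Big(2\frac{\Zo}{\Zt}-1\Big)\zeta^{w+w'-1}\right\},
\end{equation}
where $f(0,0)=(\theta\nu^{-1}\zeta+1)/2$, $f(w,0)=(1+\theta)/2$ for $w\ge1$, and
$f(w,w')=1$ for $w'\ge1$. (The value $f(0,w')=1$ is missing from the statement in
\cite{cgr}, but is the one obtained in its proof.)

\begin{proposition}[Comparison with the original statement]\label{compare}
Under the assumptions of Theorem \ref{main}, $G^*(w,w')=G(w,w')$ if $w=0$ or
$w'=0$. For $w,w'\ge1$,
\begin{equation}\label{error}
G^*(w,w')-G(w,w')=\frac1\nu\Big(1-\frac{\Zo}{\Zt}\Big)\zeta^{w+w'-1},
\end{equation}
which vanishes only if $\theta=0$.
\end{proposition}

\begin{remark}[A direct counterexample]
One can see that \eqref{printed} fails without using Theorem \ref{main}. For
$\kappa=0$, conservation of probability gives $\sum_{w'\ge0}G(w,w')=1/\lambda$.
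Take $\theta=1$, $\lambda=1/2$ and $w=1$. Then $\nu=1$, $x=5/4$, $\zeta=1/2$,
$\Zo=3$ and $\Zt=7/2$, so that
\[
\sum_{w'\ge0}G^*(1,w')=\frac47+\frac13\Big(4+\frac57\Big)=\frac{15}7\ne2 .
\]
In \eqref{bulk} the coefficient $5/7$ is replaced by $S=2/7$, and the sum is $2$.
\end{remark}

\subsection{Discussion}

\paragraph{Relation to earlier work.}
The coordinates, the appearance of $\nu$, and the first-jump equations at
distances $0$ and $1$ are all in \cite{cgr}. Splitting a second order difference
operator into two first order factors is also classical: it is the simplest case
of the Wiener-Hopf factorization \cite[Chapter IV]{spitzer}. Our contribution is
to absorb the interaction into one of the factors, see \eqref{defH}, so that this
splitting replaces the whole path analysis of \cite{cgr}.

Problems of this type are often handled by the Bethe ansatz \cite{schutz,lee},
by the defect technique \cite{mp}, or by resolvent formulas for tridiagonal
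matrices with perturbed corners \cite{yc,yafaev}. These methods start from a trial
solution that has to be verified, from the unperturbed Green's function, or from
solutions of the homogeneous equation. Here no such input is required.

\paragraph{Effect on the other results of \cite{cgr}.}
The wrong coefficient reappears as $\Gamma_-^{(\theta)}$ in
\cite[Corollary 2.10]{cgr}, where it should be replaced by $S$. The results on
local time, covariances and the density field use only $G(w,0)$, which is
unchanged. The correction also disappears in the diffusive scaling limit (Remark
\ref{scaling}).

\paragraph{General rates.}
The discussion in \cite{cgr} asks for a formula beyond Condition \ref{cond}, in
order to cover the asymmetric processes ASEP$(q,j)$ and ASIP$(q,k)$. Our proof
gives one for all nearest neighbor rates $c_\pm$ (Remark \ref{general}).

\subsection{Organization of the paper}

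Section \ref{proof} proves Theorem \ref{main}, and Section \ref{comp} proves
Proposition \ref{compare}. Section \ref{ext} treats the boundary values of the
parameters and general rates.

\section{Two-particle dynamics: proof of Theorem \ref{main}}\label{proof}

Fix $w'\ge0$ and put $F(w):=G(w,w')$. By \eqref{defG2}, $|F|\le1/\lambda$.
We write down the backward equation for $F$, lower its order, and solve it.

\subsection{The backward equation}

Let $g_t(w):=\E_w[e^{-i\kappa u(t)}\one_{w(t)=w'}]$ and
$r(w):=\sum_{\tilde w}r(w,\tilde w)$. A jump multiplies $e^{-i\kappa u}$ by
$e^{-i\kappa}$ with probability $p$ and by $e^{i\kappa}$ with probability $q$,
whatever the new distance is. Conditioning on the first jump thus gives
\[
g_t(w)=e^{-r(w)t}\one_{w=w'}
+\nu\sum_{\tilde w}r(w,\tilde w)\int_0^te^{-r(w)s}g_{t-s}(\tilde w)\,ds .
\]
The Laplace transform of this identity is
$(\lambda+r(w))F(w)-\nu\sum_{\tilde w}r(w,\tilde w)F(\tilde w)=\one_{w=w'}$.
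With the rates \eqref{rates}, it reads
\begin{equation}\label{row0}
(2+\lambda)F(0)-2\nu F(1)=\one_{w'=0}
\end{equation}
for $w=0$, while for $w\ge1$ it reads
\begin{equation}\label{roww}
(2+\lambda)F(w)-\nu F(w-1)-\nu F(w+1)+\theta\big[F(1)-\nu F(0)\big]\one_{w=1}
=\one_{w=w'} .
\end{equation}

\subsection{Reduction to first order}

For $w\ge1$ define
\begin{equation}\label{defH}
H(w):=\nu\zeta^{-1}F(w)-\nu F(w-1)+\theta\big[F(1)-\nu F(0)\big]\one_{w=1}.
\end{equation}
By \eqref{root}, equation \eqref{roww} says exactly that
$H(w)=\one_{w=w'}+\zeta H(w+1)$. Since $H$ is bounded and $|\zeta|<1$, iteration
yields
\begin{equation}\label{solH}
H(w)=\zeta^{w'-w}\,\one_{w\le w'},\qquad w\ge1 .
\end{equation}

\subsection{Conclusion of the proof}

Equation \eqref{row0}, together with \eqref{solH} at $w=1$, is the system
\begin{equation}\label{system}
M\begin{pmatrix}F(0)\\F(1)\end{pmatrix}
=\begin{pmatrix}\one_{w'=0}\\ \zeta^{w'-1}\one_{w'\ge1}\end{pmatrix},
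\qquad
M:=\begin{pmatrix}2\nu x&-2\nu\\-(1+\theta)\nu&\theta+\nu\zeta^{-1}\end{pmatrix}.
\end{equation}
The choices $w'=0$ and $w'=1$ show that the range of $M$ contains both unit
vectors, so $M$ is invertible. As $2x\zeta^{-1}=1+\zeta^{-2}$, we have
$\det M=\nu\Zt$. Hence $\Zt\ne0$ and
\begin{equation}\label{inverse}
M^{-1}=\frac1{\Zt}
\begin{pmatrix}\theta\nu^{-1}+\zeta^{-1}&2\\1+\theta&2x\end{pmatrix}.
\end{equation}
This determines $F(0)$ and $F(1)$. For $w\ge2$, equation \eqref{solH} states that
$F(w)=\zeta F(w-1)+\nu^{-1}\zeta^{w'-w+1}\one_{w\le w'}$. Therefore
\begin{equation}\label{solF}
F(w)=\zeta^{w-1}F(1)+\frac1\nu\sum_{n=2}^{\min(w,w')}\zeta^{w+w'-2n+1},
\qquad w\ge1 .
\end{equation}
The sum is empty when $w'=0$, so \eqref{system}--\eqref{solF} give the three
formulas \eqref{edge}. When $w'\ge1$ they give $F(1)=2x\zeta^{w'-1}/\Zt$, and
summing the geometric progression in \eqref{solF} we obtain
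\[
F(w)=\frac{2x\,\zeta^{w+w'-2}}{\Zt}
+\frac{\zeta^{|w-w'|-1}-\zeta^{w+w'-3}}{\Zo},\qquad w\ge1 .
\]
Since $2x\zeta^{-1}=1+\zeta^{-2}$, this is \eqref{bulk}.\qed

\section{The correction: proof of Proposition \ref{compare}}\label{comp}

If $w=0$ or $w'=0$, then $|w-w'|=w+w'$. So \eqref{printed} reduces to
$2f(w,w')\,\zeta^{w+w'-1}/\Zt$, which agrees with \eqref{edge}. For $w,w'\ge1$,
subtract \eqref{bulk} from \eqref{printed} and use
\[
2\frac{\Zo}{\Zt}-1-S=(\zeta^{-2}-1)\Big(1-\frac{\Zo}{\Zt}\Big).
\]
This gives \eqref{error}. Finally, $\Zt-\Zo=2\theta(x-\nu)$, and $x\ne\nu$ because
$|x|>1\ge|\nu|$.\qed

\begin{remark}[Diffusive scaling]\label{scaling}
Let $p=q$, fix $\kappa\in\R$ and $\lambda>0$, and evaluate all quantities at
$(\epsilon\kappa,\epsilon^2\lambda)$. As $\epsilon\to0$,
\[
\nu\to1,\qquad 0<x-\nu=O(\epsilon^2),\qquad
1-\zeta\sim\tfrac12\Zo\sim\epsilon\sqrt{\lambda+\kappa^2}.
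\]
For small $\epsilon$ we thus have $\Zt\ge\Zo/2>0$ for every $\theta\ge-1$, and so
$|1-\Zo/\Zt|\le1$. By \eqref{error},
\[
\epsilon^2\sum_{w'\ge0}|G^*(w,w')-G(w,w')|\le\frac{\epsilon^2}{\nu(1-\zeta)}
=O(\epsilon),
\]
uniformly in $w$ and $\theta$. The limits of the rescaled transforms considered in
\cite[Section 4.4]{cgr} are therefore the same for $G$ as for $G^*$, in all three
regimes.
\end{remark}

\section{Extensions}\label{ext}

\begin{remark}[Boundary values of the parameters]\label{degenerate}
If $\nu=0$, then $x$ is undefined, and \eqref{row0}--\eqref{roww} give directly
$G(w,w')=\one_{w=w'}/(\lambda+r(w))$. Since $G$ is continuous in $\kappa$, this is
the limit of \eqref{edge}--\eqref{bulk}.

The value $\lambda=0$ is also allowed in \cite{cgr}. The distance is recurrent, so
the series \eqref{defG} need not converge absolutely, and we take \eqref{defG2} as
the definition. Suppose that $\kappa\notin\pi\Z$, so that $|\nu|<1$, and let $N(t)$
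be the number of jumps up to time $t$. Conditioning on the path of the distance
gives $|g_t(w)|\le\E_w[|\nu|^{N(t)}]$. All holding times have mean at most $1$,
hence
\[
\int_0^\infty|g_t(w)|\,dt\le\sum_{n\ge0}|\nu|^n<\infty .
\]
So $F$ is bounded, we still have $|x|>1$ when $\nu\neq0$, and Section \ref{proof}
applies unchanged. If $\lambda=0$ and $\kappa\in\pi\Z$, then $\Zo=\Zt=0$ and the
formula has no meaning.
\end{remark}

\begin{remark}[Arbitrary rates]\label{general}
Let $\lambda>0$ and $\nu\ne0$. Keep $c_+(1,0)=p$ and $c_-(1,0)=q$, and let the
other four rates be arbitrary nonnegative numbers. Put
\begin{align*}
a_0&:=c_+(2,0)+c_-(2,0),& b_0&:=c_+(2,0)e^{-i\kappa}+c_-(2,0)e^{i\kappa},\\
a_1&:=c_+(1,1)+c_-(1,1),& b_1&:=c_+(1,1)e^{-i\kappa}+c_-(1,1)e^{i\kappa}.
\end{align*}
The left side of \eqref{row0} becomes $(\lambda+a_0)F(0)-b_0F(1)$. In \eqref{roww}
and \eqref{defH}, the term $\theta[F(1)-\nu F(0)]$ becomes
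$(a_1-1)F(1)-(b_1-\nu)F(0)$. Hence \eqref{solH} and \eqref{solF} are unchanged,
and \eqref{system} holds with
\[
M=\begin{pmatrix}\lambda+a_0&-b_0\\-b_1&a_1-1+\nu\zeta^{-1}\end{pmatrix}.
\]
As before, $\Delta:=\det M\ne0$. For $w,w'\ge1$ we conclude that
\begin{gather*}
G(0,0)=\frac{a_1-1+\nu\zeta^{-1}}{\Delta},\qquad
G(w,0)=\frac{b_1\zeta^{w-1}}{\Delta},\qquad
G(0,w')=\frac{b_0\zeta^{w'-1}}{\Delta},\\[1ex]
G(w,w')=\frac{(\lambda+a_0)\,\zeta^{w+w'-2}}{\Delta}
+\frac{\zeta^{|w-w'|-1}-\zeta^{w+w'-3}}{\Zo}.
\end{gather*}
\end{remark}

\end{document}
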